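# A short proof of uniformly positive mean dimension for hub-and-spoke systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barak and Lindenstrauss proved that the hub-and-spoke system over a subshift with uniformly positive entropy has uniformly positive mean dimension. Their proof relies on the Kerr–Li characterization of entropy pairs. We give a proof of about one page whose only outside input is Lebesgue's covering theorem. The entropy theory is replaced by a one-step induction, which also gives an explicit lower bound. We then give short proofs of the other two theorems of their paper, and remove a hypothesis from the last one.

## 1. Introduction

Logarithms are to base 2, and $[n]=\{0,\dots,n-1\}$.

The *order* of a finite cover is its maximal multiplicity minus one. For a finite open cover $\mathcal U$ of a compact metrizable space, $\mathcal N(\mathcal U)$ is the least size of a subcover, and $\mathcal D(\mathcal U)$ is the least order of a finite open refinement. Given a homeomorphism $\sigma$ of the space, put

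$$
\mathcal U_n=\bigvee_{i\in[n]}\sigma^{-i}\mathcal U,\qquad
h(\mathcal U)=\lim_{n\to\infty}\frac{\log\mathcal N(\mathcal U_n)}{n},\qquad
\operatorname{mdim}(\mathcal U)=\lim_{n\to\infty}\frac{\mathcal D(\mathcal U_n)}{n}.
$$

A cover is *standard* if it consists of two non-dense open sets. A system has *uniformly positive entropy* (UPE) if $h(\mathcal U)>0$ for every standard cover [Bl]. It has *uniformly positive mean dimension* (UPMD) if $\operatorname{mdim}(\mathcal U)>0$ for every standard cover [GG].

Let $X\subset\{1,\dots,k\}^{\mathbb Z}$ be a nonempty subshift, and fix distinct unit vectors $p_1,\dots,p_k\in\mathbb R^2$. A sequence $z\in(\mathbb R^2)^{\mathbb Z}$ *lies over* $x\in X$ if $z_m\in[0,1]p_{x_m}$ for all $m$. The hub-and-spoke system $\operatorname{Spoke}(X)$ consists of all sequences lying over points of $X$, with the product topology and the shift $\sigma$.

The main theorem of Barak and Lindenstrauss is the following.

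**Theorem A** ([BL, Theorem 1.5]). *If $X$ has UPE, then $\operatorname{Spoke}(X)$ has UPMD.*

### Previous work

The proof in [BL] is the only one I know. Barak [Ba] has since shown that UPMD implies UPE for every system. He deduces that $X$ has UPE if and only if $\operatorname{Spoke}(X)$ has UPMD, quoting [BL] for Theorem A.

The proof in [BL] starts from the theorem that entropy pairs have infinite independence sets of positive density. It thins such a set, uses it to map cubes into $\operatorname{Spoke}(X)$, and applies Lebesgue's covering theorem.

Most of the difficulty lies in the quoted independence theorem. Huang and Ye [HY] proved it using a local variational principle. The combinatorial proof of Kerr and Li [KL, Theorem 3.16] has two ingredients. One is a density lemma [KL, Lemma 3.3], proved by building a nested sequence of coordinate sets through extremal choices. The other is a passage from finite to infinite independence sets [KL, Lemma 3.2].

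The simplest substitute I know for the density lemma is a bound of Alon, Hanneke, Holzman and Moran [AHHM, Theorem 12], which was extended and applied to dynamics in [GMRT]. It is proved by running a prediction algorithm, reconstructing the output from the set of mistakes, and counting these sets.

### What is new

1. **One induction replaces the independence theorem.** Inequality (1) below bounds a covering number by a power of a number of shattered sets. It is a weighted form of the bound in [AHHM]. In this form it can be proved one coordinate at a time, with no algorithm, reconstruction, nested construction or binomial asymptotics.
2. **The argument is finite until the last limit.** We work from the start with a power of the shift whose windows are disjoint. No infinite independence set, thinning or subsequence is needed. The outcome is the explicit inequality (2) between entropy and mean dimension.
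3. **The other two theorems of [BL] also get short proofs** (Section 3). For the rotation examples, one partition of unity replaces the nested lifts, integrated centres of mass and cone map of [BL, §§4.2–4.4]. We also remove the assumption that the atoms are rectangles.

Two ideas are borrowed. Mapping cubes into $\operatorname{Spoke}(X)$ along paths through the hub comes from [BL]. Counting shattered sets goes back to Pajor's form of the Sauer–Shelah lemma [P], and passing to the side with fewer shattered sets is used in [KL] and [AHHM].

## 2. Proof of Theorem A

We use one classical fact. Its deduction from Brouwer's fixed point theorem is recalled in Remark 2.

**Lebesgue's covering theorem** (see [LW, Lemma 3.2]). *If no member of a finite open cover of $[-1,1]^m$ meets two opposite faces, then the cover has order at least $m$.*

### Counting

Let $T$ be a self-map of a nonempty set $X$, and let $A^+,A^-\subset X$. A set $Y\subset X$ *shatters* $I\subset[n]$ if for every $\varepsilon\in\{+,-\}^I$ there is $y\in Y$ with $T^iy\in A^{\varepsilon_i}$ for all $i\in I$. In particular, $Y$ shatters $\varnothing$ exactly when $Y\ne\varnothing$. Let $\delta_n$ be the largest size of a subset of $[n]$ shattered by $X$.

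**Lemma 1.** *Suppose that $A^+\cap A^-=\varnothing$, and let $\mathcal A=\{X\setminus A^+,\,X\setminus A^-\}$. For every $q>0$, with $\lambda=1+2^{-q}$,*

$$
\mathcal N\Big(\bigvee_{i\in[n]}T^{-i}\mathcal A\Big)\le \lambda^{(q+1)n}\,2^{q^2\delta_n}.
$$

*Proof.* For $Y\subset X$, let $N_n(Y)$ be the least number of members of $\bigvee_{i\in[n]}T^{-i}\mathcal A$ needed to cover $Y$. The empty join is $\{X\}$. Let $s_n(Y)$ be the number of subsets of $[n]$ shattered by $Y$. We show by induction on $n$ that

$$
N_n(Y)\le\lambda^n\,s_n(Y)^q\qquad\text{for all }Y\subset X. \tag{1}
$$

For $n=0$, both sides equal $1$ if $Y\neq\varnothing$, and $0$ otherwise.

For the step, put $Y^\pm=Y\cap T^{-n}A^\pm$ and $s=s_{n+1}(Y)\ge s_n(Y)$. If $Y^+$ or $Y^-$ shatters $I\subset[n]$, then $Y$ shatters $I$. If both do, then $Y$ also shatters $I\cup\{n\}$. Hence $s_n(Y^+)+s_n(Y^-)\le s$, and by symmetry we may assume $s_n(Y^+)\le s/2$. Each of $Y\setminus Y^+$ and $Y^+$ lies in a single member of $T^{-n}\mathcal A$, so

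$$
N_{n+1}(Y)\le N_n(Y)+N_n(Y^+)\le\lambda^n\big(s^q+(s/2)^q\big)=\lambda^{n+1}s^q .
$$

This proves (1). Finally,

$$
2^{-q\delta_n}s_n(X)\le\sum_{I\subset[n]}2^{-q|I|}=\lambda^n .
$$

Substituting this in (1) with $Y=X$ gives the lemma. ∎

### Cubes

Now let $X$ be a subshift, $Z=\operatorname{Spoke}(X)$, and $\mathcal U=\{U^+,U^-\}$ a standard cover of $Z$. For each sign $\varepsilon$, choose a point $z^\varepsilon\in Z\setminus\overline{U^\varepsilon}$ and a point $x^\varepsilon\in X$ over which it lies. Choose a finite interval $W\subset\mathbb Z$ so large that, for both signs, no point of $U^\varepsilon$ agrees with $z^\varepsilon$ on $W$. Put

$$
L=|W|,\qquad T=\sigma^L,\qquad A^\varepsilon=\{x\in X:\ x|_W=x^\varepsilon|_W\},
$$

and define $\delta_n$ from these data as above.

**Lemma 2.** $\ \delta_n\le\mathcal D(\mathcal U_{Ln})$.

*Proof.* Let $X$ shatter a nonempty set $I\subset[n]$. For $t\in[-1,1]^I$, let $\varepsilon_i$ be the sign of $t_i$ (either sign if $t_i=0$). Define

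$$
\Psi(t)_{Li+j}=|t_i|\,z^{\varepsilon_i}_j\qquad(i\in I,\ j\in W),
$$

and let all other coordinates of $\Psi(t)$ be $0$. The windows $Li+W$ are disjoint, and both signs give $0$ when $t_i=0$. So $\Psi$ is well defined and continuous. Since $I$ is shattered, some $x\in X$ has $T^ix\in A^{\varepsilon_i}$ for all $i\in I$. The sequence $\Psi(t)$ lies over this $x$, so $\Psi(t)\in Z$.

If $t_i=\pm1$, then $T^i\Psi(t)$ agrees with $z^\pm$ on $W$, so $\Psi(t)\notin T^{-i}U^\pm$. Let $\gamma$ be a finite open refinement of $\mathcal U_{Ln}$. For each $i\in I$, each member of $\gamma$ lies in $T^{-i}U^+$ or in $T^{-i}U^-$. Thus no member of $\Psi^{-1}\gamma$ meets two opposite faces of the cube. By Lebesgue's theorem $\Psi^{-1}\gamma$, and therefore $\gamma$, has order at least $|I|$. ∎

### Conclusion

The cylinders $A^+$ and $A^-$ are equal or disjoint.

- If both equal $X$, then $\delta_n=n$, and Lemma 2 gives $\operatorname{mdim}(\mathcal U)\ge1/L$.
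- If $A^+=A^-\ne X$, replace $A^-$ by $X\setminus A^+$. This does not increase $\delta_n$, because a point realizing the all-plus pattern realizes every pattern for the old pair.

We may therefore assume that $A^+,A^-$ are disjoint nonempty clopen sets with $\delta_n\le\mathcal D(\mathcal U_{Ln})$ for all $n$. Then $\mathcal A=\{X\setminus A^+,X\setminus A^-\}$ is a standard cover of $X$.

The cover $\mathcal A_{Ln}$ is the join of $L$ shifts of $\bigvee_{i\in[n]}T^{-i}\mathcal A$. Lemma 1 therefore gives

$$
\frac{\log\mathcal N(\mathcal A_{Ln})}{Ln}
\le\frac1n\log\mathcal N\Big(\bigvee_{i\in[n]}T^{-i}\mathcal A\Big)
\le(q+1)\log\lambda+q^2\,\frac{\mathcal D(\mathcal U_{Ln})}{n}.
$$

Letting $n\to\infty$, we obtain, for every $q>0$,

$$
h(\mathcal A)\ \le\ (q+1)\log(1+2^{-q})+q^2L\,\operatorname{mdim}(\mathcal U). \tag{2}
$$

If $\operatorname{mdim}(\mathcal U)=0$, then letting $q\to\infty$ gives $h(\mathcal A)=0$, so $X$ does not have UPE. This proves Theorem A. ∎

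**Remark 1 (an explicit bound).** Suppose $h=h(\mathcal A)>0$, and note that $h\le1$. For $q\ge4$, the first term on the right of (2) is at most $2^{1-q/2}$. Taking $q=2\log(4/h)$ gives

$$
\operatorname{mdim}(\mathcal U)\ \ge\ \frac{h}{8L\log^2(4/h)} .
$$

**Remark 2 (Lebesgue's theorem from Brouwer's).** We recall the standard argument. For each member $G$ of the cover, choose $v_G\in\mathbb R^m$ with nonzero coordinates such that $G$ misses the face $\{t_i=\operatorname{sgn}(v_G)_i\}$ for every $i$. Each $v_G$ may be moved within an open orthant, so we can make any $m$ or fewer of them linearly independent.

Take a subordinate partition of unity $(\psi_G)$ and put $g=\sum_G\psi_Gv_G$. On the face $\{t_i=\pm1\}$, the coordinate $g_i$ has sign $\mp$. By Brouwer's theorem, the map sending $t$ to the point of the cube nearest to $t+g(t)$ has a fixed point. This point lies on no face, so $g$ vanishes there. Hence at least $m+1$ of the $\psi_G$ are positive there.

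## 3. The other two theorems of Barak and Lindenstrauss

This section is not needed for Theorem A. The mean dimension of a system is the supremum of $\operatorname{mdim}(\mathcal U)$ over its finite open covers. A system has *completely positive mean dimension* (CPMD) if every nontrivial factor has positive mean dimension.

**Theorem B** ([BL, Theorem 1.4]). *If $X$ carries an invariant probability measure $\mu$ of full support, then $Z=\operatorname{Spoke}(X)$ has CPMD.*

*Proof.* We combine the averaging argument of [BL] with Lemma 2. Let $\varphi:Z\to Q$ be a nontrivial factor. Let $z^-$ be the zero sequence, and choose $z^+$ with $\varphi(z^+)\ne\varphi(z^-)$. The complements of two disjoint closed neighbourhoods of $\varphi(z^+)$ and $\varphi(z^-)$ form an open cover $\mathcal V$ of $Q$.

Apply Lemma 2 to $\mathcal U=\varphi^{-1}\mathcal V$ and the points $z^\pm$. The zero sequence lies over every point, so we may take $x^-=x^+$. Then $A^+=A^-=:A$, and for every $x$ the set $\{i\in[n]:T^ix\in A\}$ is shattered. Its average size with respect to $\mu$ is $n\mu(A)$, so $\delta_n\ge n\mu(A)$. Pulling back a cover does not increase $\mathcal D$, so

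$$
\operatorname{mdim}(\mathcal V)\ge\operatorname{mdim}(\mathcal U)\ge\mu(A)/L>0 .\qquad ∎
$$

We turn to the examples of [BL, §4]. Let $\pi:\mathbb R^d\to\mathbb T^d$ be the quotient map, and let $Rv=v+\pi(\alpha)$, where $1,\alpha_1,\dots,\alpha_d$ are rationally independent. Let $C_1,\dots,C_k\subset\mathbb R^d$, with $k\ge2$, be nonempty open convex sets of diameter less than $1/2$. Assume that the sets $O_i=\pi(C_i)$ are pairwise disjoint and that their closures cover $\mathbb T^d$. In the notation of [BL], $C_i$ is the interior of $\widetilde P_i$.

Boundaries of convex sets are null, so almost every $v$ has its whole orbit in $\bigcup_iO_i$. Every such $v$ has an itinerary $c(v)$, defined by $R^mv\in O_{c(v)_m}$. Let $X$ be the closure of the set of these itineraries, and let $Z=\operatorname{Spoke}(X)$. Fix a symbol $j$ and put

$$
V_i=\{z\in Z:\ |z_0|<\tfrac12\ \text{ or }\ z_0\in[0,1]p_i\},\qquad
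\beta=\Big\{V_j,\ \bigcup_{i\ne j}V_i\Big\}.
$$

The open cover $\beta$ is standard, since each member misses one of the nonempty open sets $\{z:z_0\in(\frac12,1]p_i\}$.

**Theorem C.** *The system $Z$ has CPMD, and there is a constant $M$ such that, for all $n\geq1$,*

$$
\mathcal D(\beta_n)\le d+1,\qquad n+1\le\mathcal N(\beta_n)\le Mn^d .
$$

*In particular, $Z$ has neither UPMD nor UPE.*

This is [BL, Theorem 4.5], except that there the bound $Mn^d$ and the failure of UPE are stated only for axis-parallel rectangles. The arguments below for CPMD and for the lower bound follow [BL].

*Proof.* Fix $n$, and let $\Lambda=\{x|_{[n]}:x\in X\}$. Itineraries are dense in $X$, so for each $w\in\Lambda$ the open set $O_w=\bigcap_{r\in[n]}R^{-r}O_{w_r}$ is nonempty. Pick $v_w\in O_w$.

*CPMD.* The image of Haar measure under $c$ is invariant. It gives the cylinder of $w$ the Haar measure of $O_w$, which is positive. As $n$ is arbitrary, it has full support, and Theorem B applies.

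*The dimension bound.* For $r\in[n]$ and $1\le i\le k$, let

$$
F_{r,i}=\{z\in Z:z_r\in[\tfrac14,1]p_i\},
$$

and let $K$ be the union of these compact sets. The open sets

$$
Z_w=Z\setminus\bigcup_{r\in[n]}\ \bigcup_{i\ne w_r}F_{r,i}\qquad(w\in\Lambda)
$$

cover $Z$, because a point lying over $x$ belongs to $Z_w$ for $w=x|_{[n]}$. Let $(\psi_w)$ be a subordinate partition of unity.

If $z\in F_{r,i}$ and $\psi_w(z)>0$, then $w_r=i$. So $v_w$ has a unique lift $\tilde v_w$ in the convex set $C_i-r\alpha$. On $F_{r,i}$, define the continuous map

$$
f(z)=\pi\Big(\sum_{w:\,w_r=i}\psi_w(z)\,\tilde v_w\Big)\in R^{-r}O_i .
$$

These definitions agree on overlaps. Indeed, two such systems of lifts of the points $v_w$ with $\psi_w(z)>0$ differ by integer vectors $m_w$. The diameter bound gives $|m_w-m_{w'}|<\frac12+\frac12$, so the $m_w$ are all equal. Thus $f:K\to\mathbb T^d$ is well defined and continuous.

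For each $r$, the compact sets $f(F_{r,1}),\dots,f(F_{r,k})$ are pairwise disjoint. Since $\dim\mathbb T^d=d$, there is a finite open cover of $\mathbb T^d$ of order at most $d$ so fine that, for each $r$, each member meets at most one of these sets. Pull it back by $f$ to the open set $\{\max_{r\in[n]}|z_r|>\frac14\}\subset K$, and add the single set $\{\max_{r\in[n]}|z_r|<\frac12\}$.

The result is an open cover of $Z$ of order at most $d+1$. The added set lies in $\sigma^{-r}V_i$ for all $r\in[n]$ and all $i$. For each $r$, a pulled-back set meets at most one $F_{r,i}$, so it lies in some $\sigma^{-r}V_i$. Hence this cover refines $\beta_n$.

*The lower bound on $\mathcal N$.* Take $v\in O_j$ having an itinerary, and let $b_m=1_{O_j}(R^mv)$. For each $\ell\ge1$, the $R^\ell$-orbit of $v$ is dense, so it leaves $O_j$. Thus $b$ is not periodic. By the Morse–Hedlund theorem [MH], a nonperiodic two-sided sequence has at least $n+1$ subwords of length $n$.

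Put $z_m=p_{c(v)_m}$. Each shift of $z$ lies in exactly one member of $\beta$. So if $\sigma^mz$ and $\sigma^{m'}z$ lie in a common member of $\beta_n$, then $b$ has the same subword of length $n$ at $m$ and at $m'$. Hence $\mathcal N(\beta_n)\ge n+1$.

*The upper bound on $\mathcal N$.* Each $Z_w$ lies in a member of $\beta_n$, so $\mathcal N(\beta_n)\le|\Lambda|$. For fixed $r$, the open convex sets $C_i-r\alpha+m$, with $1\le i\le k$ and $m\in\mathbb Z^d$, are pairwise disjoint. At most $2^dk$ of them meet $(0,1)^d$. Separate each pair of those by a hyperplane.

Doing this for all $r\in[n]$ gives $O(n)$ hyperplanes, which cut $\mathbb R^d$ into $O(n^d)$ open regions. For each $w\in\Lambda$, choose a point of the nonempty open set $\pi^{-1}(O_w)\cap(0,1)^d$ lying on none of the hyperplanes. Distinct words differ at some $r$, so their points lie in different regions. Therefore $|\Lambda|=O(n^d)$. ∎
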